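# Periodic cycles driven by demographic noise in competing populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demographic noise can drive a current around a ring of neutrally-stable fixed points. The known example needs four-body interactions, and its revolutions come at random times. We show that pairwise interactions suffice, and that the cycles can be periodic to arbitrary precision. We consider $n$ species competing symmetrically for $m$ resources, so that the rate equations are a gradient flow. For a quasi-neutral community in general position, we prove that noise can produce an asymptotically deterministic cycle if and only if $m\ge3$ and $n\ge m+2$. We give a five-species example whose cycle is attracting and survives exponentially many revolutions, and we determine its current. With more species, noise alone approximates any smooth dynamics, including chaos. All results are derived for the discrete birth and death process.

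## 1. Introduction

A population of interacting species can be described by rate equations or by the random births and deaths of its members [1]. The link between the two is the carrying capacity $K$. If $X_i$ individuals belong to species $i$, then the densities $x_i=X_i/K$ follow the rate equations over any fixed time as $K\to\infty$. Over times that grow with $K$, the two descriptions may disagree.

Population cycles are a prominent case. McKane and Newman [2] showed that noise sustains the damped oscillations about a stable focus, a mechanism that is still being developed [3]. These quasicycles lose their phase, and their amplitude is of order $K^{-1/2}$. Escudero, Rivera and Torres [4] found oscillations of macroscopic amplitude with no deterministic counterpart, but only as rare and short-lived large deviations.

Russell and Blythe [5] asked whether a nonequilibrium probability current could by itself produce macroscopic cycles in a typical realisation. They built a two-species model with an attracting circle of fixed points, and saw a biased diffusion around it in simulations. They estimated the current by discarding radial fluctuations and applying Kramers' theory. Their model uses interactions among as many as four individuals, and its revolutions are sudden jumps separated by random waits.

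Motion along a manifold of fixed points is now well understood. Katzenberger's limit theorem [6], made explicit by Parsons and Rogers [7], gives a diffusion with a noise-induced drift. This drift underlies selection on offspring variance [8, 9], and it can reverse deterministic selection [10, 11]. Wang *et al* [12] found such reversals in games with payoff-dependent offspring variance, including rock–paper–scissors. In these reductions, however, drift and diffusion are of the same order in $1/K$. It is therefore not evident that noise can drive a cycle without also randomising it.

In this work we determine when it can, within MacArthur's model of competition for resources [13]. We say that a sequence of models with $K\to\infty$ has a *sharp cycle* if, for suitable initial states and units of time,

$$x(t)\to\gamma(t)\quad\text{in probability, uniformly on bounded time intervals.}\tag{1}$$

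Here $\gamma$ is continuous and periodic, has positive components, and traces a simple closed curve once per period. A sharp cycle thus has macroscopic amplitude and keeps time in a single realisation.

The paper is organised as follows. Section 2 shows that no choice of noise makes the cycle of [5] sharp. Section 3 sets out the competition model and states the threshold for sharp cycles. In section 4 we reduce the stochastic dynamics to a deterministic flow on the manifold of fixed points. In section 5 we use this flow to construct cycles and more general dynamics. The longer proofs are in the appendices.

## 2. Irregularity of the current on a circular manifold

The rate equations of [5] are

$$\dot x_i=g_i\,x_i(x_i-1)\left[q-(x_A-1)^2-(x_B-1)^2\right],\qquad i=A,B,\tag{2}$$

with $0<q<1$ and $g_A=g_B$. Let us allow any $K$-dependent $g_A,g_B>0$, and any rates of single births and deaths whose difference is $K$ times the right-hand side of (2). By symmetry, and along a subsequence, we may assume that $\kappa=g_A/g_B$ converges in $[0,1]$.

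Put $\varphi(x)=\ln|1-1/x|$. Since $\varphi'=1/[x(x-1)]$, equations (2) conserve

$$\zeta=\varphi(x_A)-\kappa\varphi(x_B).$$

Consider $e^{\lambda\zeta}$ near a compact set on which $x_B>1$ and $0<x_A\neq1$. It is convex in $x_B$, because $\varphi$ is concave there. It is convex in $x_A$ for a large fixed $\lambda$, because then $\lambda^2\varphi'^2+\lambda\varphi''>0$.

Each birth or death therefore changes $e^{\lambda\zeta}$ by at least its linear part. The linear parts average to zero, as $\zeta$ is conserved. Hence $e^{\lambda\zeta}$, stopped on leaving the set, is a bounded submartingale.

If (1) holds, it follows that the limit of $\zeta$ cannot decrease while $\gamma$ lies on either open upper quarter of the circle. On both quarters this limit increases strictly with distance from the top of the circle. A full revolution must approach the top along one of them, so *no sharp cycle runs around the circle*.

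## 3. Macroscopic cycles on a neutrally-stable polytope

Let $n$ species use $m$ resources. Their resource use is described by a non-negative $m\times n$ matrix $E$ of rank $m$ with no zero column. The competition matrix is $A=E^{\mathsf T}E$. Species $i$ has birth rate $g_iX_ib_i(x)$ and death rate $g_iX_id_i(x)$, where

$$b_i=r_i+\theta_i(x),\qquad d_i=(Ax)_i+\theta_i(x).\tag{3}$$

Here $r_i>0$, and $g_i>0$ sets the generation rate. The *turnover* $\theta_i$ is an affine function with non-negative coefficients, so every event involves at most two individuals. Adding the same term to births and deaths in order to alter only the noise is a device used in [5] and [14]. We keep the *community* $(E,r)$ fixed, and allow $g_i$ and $\theta_i$ to depend on $K$.

The rate equations do not involve the turnover:

$$\dot x_i=g_ix_if_i(x),\qquad f=r-Ax=-\nabla U.\tag{4}$$

The quadratic potential $U$ satisfies $\dot U=-\sum_ig_ix_if_i^2$, which excludes periodic orbits. The Jacobian at a positive fixed point is $-\mathrm{diag}(g_ix_i)A$. Its eigenvalues are real, so there is no spiral for noise to amplify.

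We call the community *quasi-neutral* if it has a positive fixed point $x^*$. For $n>m$ this is a constraint on $r$, of the kind imposed by metabolic trade-offs [15], and it extends the one-resource setting of [9]. We may then take $U=\frac12|E(x-x^*)|^2$. The positive fixed points form the interior of a bounded polytope,

$$\mathcal M=\{x>0:\ Ex=Ex^*\},\qquad\dim\mathcal M=n-m.$$

The community is *in general position* if every $m$ columns of $E$ are linearly independent. Our main result is the following.

**Theorem 1.**

*(i) If model (3) has a sharp cycle for some choice of generation rates and turnovers, then $m\ge3$ and $n\ge m+2$.*

*(ii) Every quasi-neutral community in general position with $m\ge3$ and $n\ge m+2$ has a sharp cycle for some such choice. The cycle lies in $\mathcal M$.*

All deterministic forces thus vanish at every point of the cycle. The smallest communities that allow one have five species and three resources.

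## 4. Reduction to a deterministic flow

Our starting point is an exact identity. Let $\mathcal L$ be the generator of the process, and define

$$h(X)=\sum_{l=1}^X\frac1l-\sum_{l=1}^K\frac1l .$$

Then $h(X_i)=\ln x_i+O(1/K)$ on compact sets of positive densities. A birth raises $h(X_i)$ by $1/(X_i+1)$ and a death lowers it by $1/X_i$, so

$$\mathcal Lh(X_i)=g_i\left[f_i-\frac{b_i}{X_i+1}\right].$$

For any vector $v$ with $v\cdot f\equiv0$ we obtain

$$\mathcal L\sum_i\frac{v_i}{g_i}\,h(X_i)=-\sum_iv_i\,\frac{b_i}{X_i+1}.\tag{5}$$

In a quasi-neutral community this holds for every $v\in\ker E$.

The sum on the left of (5) is the discrete form of a conserved quantity of (4), and the right-hand side is its noise-induced drift. The drift contributed by species $i$ does not depend on $g_i$, whereas the variance it contributes is proportional to $1/g_i$. A fast species can therefore push the system along $\mathcal M$ while adding almost no diffusion.

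To exploit this, take a quasi-neutral community and choose $m$ *fast* species whose columns of $E$ are independent. Write $y$ for the densities of the remaining *slow* species. Then $\mathcal M$ has an affine parametrisation $x=\xi(y)$ over the domain $D=\{y:\xi(y)>0\}$. For each fast species $j$, let $a_j=\nabla\xi_j$.

Fix numbers $\mu_k\ge0$ and affine functions $\vartheta_j$ with non-negative coefficients. For a large parameter $L$, set

$$g_k=\max(\mu_k,1/L),\quad\theta_k=0\quad(k\text{ slow}),\qquad g_j=L,\quad\theta_j=L\vartheta_j\quad(j\text{ fast}).\tag{6}$$

We measure time by $s=Lt/K$. Applying (5) with $v=\partial\xi/\partial y_k$, we see that

$$Z_k=h(X_k)+\frac{g_k}{L}\sum_{j\text{ fast}}a_{jk}\,h(X_j)=\ln y_k+O(1/L)\tag{7}$$

has drift

$$\frac KL\,\mathcal LZ_k=-\mu_k\sum_{j\text{ fast}}a_{jk}\frac{\vartheta_j(x)}{x_j}+O(1/L).\tag{8}$$

The errors are uniform on compact sets of positive densities when $K\ge L^2$. Appendix A shows that the fluctuations of $Z_k$ and the distance from $\mathcal M$ are both small. What remains is the flow

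$$\frac{dy_k}{ds}=\mu_ky_kG_k(y),\qquad G(y)=-\sum_{j\text{ fast}}a_j\,\frac{\vartheta_j(\xi(y))}{\xi_j(y)}.\tag{9}$$

**Theorem 2.** *Fix $\delta,s_0>0$. In each case below there are $\eta,c,L_0>0$ such that the conclusion holds with probability at least $1-e^{-cL}$, for all $L\ge L_0$ and $K\ge L^2$.*

*(a) Let $\bar y$ solve (9) in $D$ on $[0,s_0]$. If $x(0)$ is within $\eta$ of $\xi(\bar y(0))$, then $|x(s)-\xi(\bar y(s))|\le\delta$ for all $s\le s_0$.*

*(b) Let $\Lambda\subset D$ be a compact, asymptotically stable invariant set of (9). If $x(0)$ is within $\eta$ of $\xi(\Lambda)$, then $x(s)$ is within $\delta$ of $\xi(\Lambda)$ for all $s\le e^{cL}$. For each such $s$, the process also stays within $\delta$ of $\xi(\bar y)$ throughout $[s,s+s_0]$, where $\bar y$ is the solution of (9) started from $y(s)$.*

The theorem has two uses. With $L$ fixed, the rate constants are independent of $K$, and a prescribed precision holds for every large $K$. With $L=\sqrt K$, every non-constant periodic orbit of (9) becomes a sharp cycle.

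If the $\vartheta_j$ are constant, then $G=-\nabla\sum_j\vartheta_j\ln\xi_j$ and (9) has no cycles. Circulation therefore comes from the density dependence of the turnover. This acts like the position-dependent temperature in Büttiker's ratchet [16].

## 5. Constructing the cycles

We use Hopf's theorem in the following form [17, section 3.4]. Suppose that, in a smooth one-parameter family of planar flows, the eigenvalues at a fixed point cross the imaginary axis away from zero with non-zero speed. Then a family of periodic orbits branches from that point. If the cubic coefficient of the radial normal form is negative, these orbits are hyperbolic and attracting.

### 5.1. Five species and three resources

Take

$$E=\begin{pmatrix}1&1&0&0&1\\1&0&0&1&1\\0&1&1&0&1\end{pmatrix},\qquad x^*=(1,1,2,2,1),\qquad r=Ax^*,$$

with species 1 and 2 slow. Then

$$\xi(y)=(y_1,\ y_2,\ 1+y_1,\ 1+y_2,\ 3-y_1-y_2).$$

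Choose $\mu_1=\mu_2=2$ and, for $0<\alpha<2$,

$$\vartheta_3=1+\alpha+(3-\alpha)x_1+2x_2,\qquad\vartheta_4=5x_2+x_5,\qquad\vartheta_5=3x_5 .$$

The flow (9) becomes

$$\frac{dy_1}{ds}=\frac{2y_1}{1+y_1}\left[\alpha(y_1-1)-2(y_2-1)\right],\qquad\frac{dy_2}{ds}=\frac{2y_2}{1+y_2}\,(y_1-y_2).\tag{10}$$

Its Jacobian at $(1,1)$ has trace $\alpha-1$ and determinant $2-\alpha$, so a Hopf bifurcation occurs at $\alpha=1$. At that value, the coordinates $p=y_1-y_2$ and $w=y_2-1$ obey $p'=-w+P$ and $w'=p+W$. Through third order,

$$P=\tfrac12(p^2-pw-w^2)+\tfrac14(-p^3-p^2w+2pw^2+w^3),\qquad W=\tfrac12pw-\tfrac14pw^2 .$$

The cubic coefficient $\ell$ of the normal form is given by [17]

$$\begin{aligned}16\ell={}&P_{ppp}+P_{pww}+W_{ppw}+W_{www}+P_{pw}(P_{pp}+P_{ww})\\&-W_{pw}(W_{pp}+W_{ww})-P_{pp}W_{pp}+P_{ww}W_{ww}.\end{aligned}$$

Only the first two terms survive, and they give $16\ell=-\frac32+1$. To leading order the radius therefore obeys

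$$\rho'=\tfrac12(\alpha-1)\rho-\tfrac1{32}\rho^3 .$$

For $\alpha$ slightly above 1, the flow (10) has an attracting limit cycle. Its radius is $4\sqrt{\alpha-1}+O(\alpha-1)$ and its period is $T_\alpha=2\pi+O(\alpha-1)$. Neither depends on $K$ or $L$.

The polar angle of $(p,w)$ increases strictly along this cycle. By theorem 2(b), the population completes a number of revolutions that is exponential in $L$. With high probability, *each* of them takes a time $s$ within any prescribed tolerance of $T_\alpha$. In the original time the current, measured as a mean angular velocity, is

$$\omega=\frac{2\pi L}{KT_\alpha}\,[1+o(1)]\qquad(L\to\infty,\ K\ge L^2).\tag{11}$$

The right-hand side of (9) depends smoothly on $E$, $x^*$, $\mu$ and $\vartheta$, and the cycle is hyperbolic. Attracting sharp cycles therefore occur in an open set of quasi-neutral five-species communities.

### 5.2. Every community above the threshold

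We now prove theorem 1(ii). Select $m+2$ species and hold the others at their densities in $x^*$. This cuts out a convex polygon from the closure of $\mathcal M$. On it, each selected density is an affine function with some gradient $a_i\in\mathbb R^2$.

These gradients have two properties. First, any two are independent: otherwise a non-zero vector of $\ker E$ would be supported on $m$ species, contrary to general position. Second, summing the rows of $Ex=Ex^*$ shows that a combination of them with positive coefficients vanishes. By Carathéodory's theorem, there is then a triple $H$ of species with

$$\sum_{j\in H}\lambda_ja_j=0,\qquad\lambda_j>0.\tag{12}$$

Non-negative combinations of these three gradients fill the plane.

Exactly one density vanishes in the interior of each edge of the polygon. We can arrange that, for some edge, this species is outside $H$. Indeed, if this fails, the polygon is a triangle whose edges belong to the three members of $H$. For a fourth species $i$, the vector $-a_i$ is a strictly positive combination of two gradients from $H$. We replace the third member of $H$ by $i$.

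Call the edge species 1. Since $m+2\ge5$, another selected species lies outside $H$, and we call it 2. Declare the other $m$ selected species fast. The unselected species are slow with $\mu_k=0$, so (9) restricts to the polygon, with coordinates $y=(x_1,x_2)$.

For a base point $y^\circ$ and vectors $\beta_j\ge0$, set

$$\vartheta_j=\lambda_j\xi_j(y^\circ)+\beta_j\cdot(y-y^\circ)\qquad(j\in H),$$

and set $\vartheta_j=0$ for the other fast species. These turnovers are admissible if

$$\lambda_j\xi_j(y^\circ)>\beta_j\cdot y^\circ.\tag{13}$$

By (12) we have $G(y^\circ)=0$. The Jacobian of $G$ there is

$$J=\sum_{j\in H}\frac{a_j(\lambda_ja_j-\beta_j)^{\mathsf T}}{\xi_j(y^\circ)}.$$

It is positive definite when all $\beta_j$ vanish. The numbers $\beta_{jk}\ge0$ can shift its $k$th column by any vector, and small shifts need only small $\beta_{jk}$.

First put $y^\circ$ in the interior of the edge $y_1=0$. There (13) does not restrict the $\beta_{j1}$. Choose small $\beta_{j2}$ so that (13) holds, $J_{22}>0$ and $J_{12}\ne0$. Then choose the $\beta_{j1}$ so that $J_{11}<0$ and $\det J>0$. All these conditions persist when $y^\circ$ moves slightly into the polygon.

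The linearisation of (9) at this interior point is $\mathrm{diag}(\mu_ky_k^\circ)J$. Its determinant is positive for $\mu_1,\mu_2>0$. Its trace is

$$\mu_1y_1^\circ J_{11}+\mu_2y_2^\circ J_{22},$$

which crosses zero with non-zero speed at a positive value of $\mu_1$. Hopf's theorem gives a periodic orbit, and theorem 2(a) with $L=\sqrt K$ makes it a sharp cycle.

### 5.3. Communities below the threshold

The threshold has a simple meaning. A closed curve in $\mathcal M$ needs two dimensions, so $n-m\ge2$. By (9), each fast species pushes in one fixed direction $-a_j$, and these pushes must cancel over a period. Two pushes can cancel only along a line, so at least three fast species are needed. Their number is $m$.

This argument covers only the scaling (6). Appendix B proves theorem 1(i) for arbitrary sequences of generation rates and turnovers, assuming neither quasi-neutrality nor general position.

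### 5.4. Prescribed dynamics

Smale [18] showed that competition with general nonlinear interactions can produce any dynamics. Kozlov and Vakulenko [19] obtained an analogue for deterministic Lotka–Volterra systems. Symmetric competition excludes this for the rate equations, but noise restores it.

Let $\Delta=\{y\in\mathbb R^d:\ y\ge0,\ \sum_ky_k\le1\}$ and fix an integer $N\ge1$. Let $\mathcal V$ be the closed linear span, in $C^N(\Delta;\mathbb R^d)$, of the fields

$$\frac{a\,u(y)}{1+a\cdot y},\qquad|a|<1,\quad u\text{ an affine function}.$$

Replacing $a$ by $ta$ and expanding in $t$ shows that $\mathcal V$ contains $u\nabla(a\cdot y)^l$ for all $l\ge1$. Powers of linear forms span the polynomials, so $\mathcal V$ contains $u\nabla\phi$ for every polynomial $\phi$. The identity

$$\phi\,e_k=\nabla(y_k\phi)-y_k\nabla\phi$$

then puts every polynomial vector field in $\mathcal V$, and hence every smooth one.

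Any smooth field $F$ is therefore within $\varepsilon$ of a finite sum $-\sum_ja_ju_j/(1+a_j\cdot y)$. For each $a_j$, add a term with vector $-a_j$ and numerator zero, so that $\sum_ja_j=0$. Introduce $d$ slow species with densities $y_k$, and fast species with

$$\xi_0=1-\sum_ky_k,\qquad\xi_j=1+a_j\cdot y .$$

The total density is constant on the image of $\xi$. Its normal space thus contains $(1,\dots,1)$, and so has a basis of positive vectors. Take these as the rows of $E$, and take $x^*$ to be the image of an interior point. The resulting community is quasi-neutral, and $D$ is the interior of $\Delta$.

Finally, put $\mu_k=1$, $\vartheta_0=0$ and $\vartheta_j=u_j+B\xi_j$ on $\mathcal M$. For large $B$, each $\vartheta_j$ is positive on $\Delta$. It is then a positive combination of the barycentric coordinates $y_1,\dots,y_d,\xi_0$. These are densities of species, so the turnover is admissible. The terms in $B$ cancel from (9), and we have proved the following.

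**Theorem 3.** *For every smooth field $F$ on $\Delta$, every $N\ge1$ and every $\varepsilon>0$, some quasi-neutral model (3) has the reduced flow $dy_k/ds=y_kG_k(y)$ with $\|G-F\|_{C^N(\Delta)}<\varepsilon$.*

Any smooth vector field on a ball inside $\Delta$ can be written as $y_kF_k(y)$, and hyperbolic attractors survive small $C^1$ perturbations. Noise alone can therefore sustain any finite number of coexisting limit cycles, or a hyperbolic strange attractor, for the exponentially long times of theorem 2(b).

## 6. Discussion and Conclusions

We have found when demographic noise can act as a precise macroscopic oscillator under symmetric competition. Compared with the circular model [5], the interactions are pairwise, the revolutions are regular, and the current (11) is asymptotically exact. The loop also need not be built into the rate equations. The fixed points form a flat polytope, and the noise selects both the orbit and its speed.

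The mechanism rests on a division of roles. Fast species with high turnover supply the drift, while slow species respond to it and average out the fluctuations. The drift then dominates the diffusion, although both are of order $1/K$ at fixed $L$.

There are three limitations. Neutral directions are still required: appendix B shows that every sharp cycle of a fixed community moves parallel to $\ker E$. The polytope reaches the extinction boundaries, and our bound on the lifetime is exponential in $\sqrt K$ at best. Finally, the cycles of section 5.2 have not been shown to be stable, so for them theorem 2 guarantees only an arbitrary fixed number of revolutions. Section 5.1 gives an open set of communities with attracting cycles, and it would be interesting to characterise all of them.

## Appendix A. Error estimates for the reduction

We prove theorem 2. Put $\nu=K/L$, so that $L\le\nu$ and $K\le\nu^2$. We work in the time $s$, with generator $\hat{\mathcal L}=\nu\mathcal L$.

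Fix a compact set $Y\subset D$, and let

$$Q=\{x:\ y\in Y,\ |x-\xi(y)|\le\delta_1\},$$

with $\delta_1$ small enough that $Q$ lies in the open orthant. Stop the process at its exit time $\sigma$ from $Q$. The positive constants $c,C$ may change from line to line, but do not depend on $K$ or $L$. Fix a small $\varepsilon>0$.

*Distance from the manifold.* The fast columns of $E$ form a basis of $\mathbb R^m$. Hence

$$\sum_{j\text{ fast}}f_j^2\ge cU,\qquad|f|^2\le CU,\qquad|x-\xi(y)|^2\le CU .$$

A birth or death of species $i$ changes $U$ by $\mp f_i/K+A_{ii}/(2K^2)$. On $Q$ this gives

$$\hat{\mathcal L}U=\nu\sum_ig_ix_i\left[-f_i^2+\frac{A_{ii}(b_i+d_i)}{2K}\right]\le-cKU+CL .$$

The total event rate is at most $CK^2L$. The squared jumps of $U$, weighted by their rates, therefore sum to at most $CL(U+K^{-2})$.

Let $\Psi=e^{\lambda\nu U}$, whose exponent has jumps of order $1/L$. We use $e^z\le1+z+z^2$ for $|z|\le1$, together with $\nu L=K$. For a small fixed $\lambda>0$,

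$$\hat{\mathcal L}\Psi\le\Psi\left[\lambda\nu(-cKU+CL)+C\lambda^2\nu^2L(U+K^{-2})\right]\le K\Psi\,(C-c\nu U)\le CK .$$

If $U(x(0))\le\varepsilon/2$, optional stopping gives, for any $s_1$,

$$\Pr\Big\{\sup_{s\le s_1\wedge\sigma}U\ge\varepsilon\Big\}\le e^{-\lambda\nu\varepsilon/2}+CKs_1e^{-\lambda\nu\varepsilon}\le C_\varepsilon(1+s_1)e^{-\lambda\varepsilon L/2}.\tag{A.1}$$

*Motion along the manifold.* Let $M_k$ be the martingale part of $Z_k$. Slow events occur at rate $O(K^2/L)$ and change $Z_k$ by $O(1/K)$. Fast events occur at rate $O(K^2L)$ and change it by $O(1/(KL))$. The predictable quadratic variation $\langle M_k\rangle$ thus grows at rate at most $C/L$.

The processes $\exp(\pm zM_k-z^2\langle M_k\rangle)$ are supermartingales whenever $z$ times the largest jump is at most 1. Take $z=c\varepsilon L$. The probability that $M_k$ moves by more than $\varepsilon$ within a given window of length $s_0$ is then at most $2e^{-c\varepsilon^2L}$.

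Sum this bound over consecutive windows and combine it with (A.1). There is a constant $c'>0$, depending on $\varepsilon$, for which the following holds with probability at least $1-e^{-c'L}$ when $L$ is large. Up to time $\sigma\wedge(e^{c'L}+2s_0)$ we have $|x-\xi(y)|\le C\sqrt\varepsilon$ and, by (7) and (8),

$$\left|\ln\frac{y_k(s')}{y_k(s)}-\mu_k\int_s^{s'}G_k(y)\,ds''\right|\le C\left(\sqrt\varepsilon+\frac1L\right)\qquad(0\le s'-s\le s_0).\tag{A.2}$$

*Comparison with the flow.* The field $G$ is Lipschitz in $\ln y$ on $Y$. By Gronwall's inequality, (A.2) keeps $y$ within $C(\sqrt\varepsilon+1/L)$ of the solution started from $y(s)$, for a further time $s_0$. If that solution stays a fixed distance inside $Y$, then for small $\varepsilon$ and large $L$ the process cannot leave $Q$ in this window. Continuous dependence on the initial condition now proves (a).

For (b), shrink $\delta$ so that all solutions starting within $\delta$ of $\Lambda$ stay a fixed distance inside some compact $Y$. Choose $\delta'<\delta$ so that solutions starting within $\delta'$ stay within $\delta/2$ and converge uniformly to $\Lambda$. Enlarge $s_0$ so that they are within $\delta'/2$ at time $s_0$.

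Now make the Gronwall error less than $\delta'/2$. By induction, $y$ is within $\delta'$ of $\Lambda$ at every multiple of $s_0$, and within $\delta$ in between. The comparison with the flow then applies to every window. Since $\xi$ is affine, (b) follows on rescaling $\delta$.

## Appendix B. Necessity of the threshold

We prove theorem 1(i). Suppose that (1) holds with period $T$, absorbing the unit of time into the $g_i$. Stop the process at its exit time $\sigma$ from a compact neighbourhood $Q$ of $\gamma$ in the open orthant. Then $\Pr\{\sigma\le T\}\to0$, and expectations of the stopped process converge by boundedness. Define

$$\tau_i=\mathbb E\int_0^{T\wedge\sigma}\frac{b_i}{X_i+1}\,dt .$$

The function $b_i$ is affine with non-negative coefficients, so the ratio of any two of its values on $Q$ is bounded in terms of $Q$ alone. Thus

$$c\tau_i\le\frac{b_i}{X_i+1}\le C\tau_i\quad\text{on }Q.\tag{B.1}$$

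Pass to a subsequence and relabel so that $g_1\le\dots\le g_n$, and so that all of $g_i$, $g_i/g_j$, $\tau_i/\tau_j$ and $g_i\tau_j$ converge in $[0,\infty]$.

*The cycle lies along neutral directions.* Let $I=\{i:g_i\to\infty\}$. Dynkin's formula reads

$$\mathbb E\,x_i(t\wedge\sigma)-x_i(0)=g_i\,\mathbb E\int_0^{t\wedge\sigma}x_if_i\,dt' .$$

In the limit it gives $f_i(\gamma)=0$ for $i\in I$. For $i\notin I$ it gives $\dot\gamma_i=\bar g_i\gamma_if_i(\gamma)$, where $\bar g_i=\lim g_i$.

Since $U$ is quadratic,

$$U(x')-U(x)=-\tfrac12[f(x)+f(x')]\cdot(x'-x).$$

Along $\gamma$ the indices in $I$ do not contribute. So $U(\gamma(t))$ is differentiable, with derivative $-\sum_{i\notin I}\bar g_i\gamma_if_i^2$. Periodicity forces this to vanish, and hence $\gamma_i$ is constant for $i\notin I$.

The displacement $v=\gamma(t)-\gamma(0)$ is therefore supported on $I$, where $Av$ vanishes. Thus $|Ev|^2=v\cdot Av=0$, and $\gamma$ lies in $\gamma(0)+\mathcal N$, where

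$$\mathcal N=\{v\in\ker E:\ \operatorname{supp}v\subset I\}.$$

A line contains no simple closed curve, so $n-m\ge\dim\mathcal N\ge2$. For $v\in\mathcal N$, the function $v\cdot f$ is constant and vanishes at $\gamma(0)$. Identity (5) therefore applies.

*Quantities that cannot move.* Let $v\in\mathcal N$ have first non-zero entry $v_k=1$, and put

$$Z_v=\sum_{i\ge k}v_i\frac{g_k}{g_i}h(X_i),\qquad\Phi_v(x)=\sum_{i\ge k}v_i\Big(\lim\frac{g_k}{g_i}\Big)\ln x_i,\qquad\tau_v=\max_{v_i\ne0}\tau_i .$$

On $Q$, the quantity $Z_v$ converges uniformly to $\Phi_v$ and has jumps of order $1/K$. By (5) and (B.1), $|\mathcal LZ_v|\le Cg_k\tau_v$. Call $v$ *inert* if $g_k\tau_v\to0$. In that case Dynkin's formula shows that $\Phi_v(\gamma(t))$ is constant.

If $v$ is not inert, then

$$\sum_iv_i\frac{\tau_i}{\tau_v}\to0\qquad\text{and}\qquad\frac{\tau_k}{\tau_v}\to0.\tag{B.2}$$

The first limit holds because the mean change of $Z_v$ over a period is $-g_k\sum_iv_i\tau_i$, and this tends to zero.

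For the second, use $e^z-1\ge z+z^2/4$ for $|z|\le1$. In the quadratic term keep only the births of species $k$. For fixed $\lambda>0$ and large $K$,

$$\mathcal Le^{\lambda Z_v}\ge e^{\lambda Z_v}g_k\left(c\lambda^2\tau_k-C\lambda\tau_v\right).$$

If $\tau_k/\tau_v$ had a positive limit, a large $\lambda$ would make this at least a positive constant times $g_k\tau_v$. But the mean change of $e^{\lambda Z_v}$ over a period tends to zero, so $v$ would be inert.

The two limits in (B.2) are incompatible unless $v$ has at least three non-zero entries. Every vector with smaller support is therefore inert.

*With $m\le2$, at most one coordinate moves.* Take the reduced echelon basis $\{v^{(k)}\}$ of $\mathcal N$, indexed by its pivots $k$. The number of non-pivots in $I$ equals the rank of the columns of $E$ indexed by $I$, which is at most 2.

A non-inert basis vector must then have support $\{k,i,j\}$, where $i,j$ are the two non-pivots. By (B.2), the pair $(v^{(k)}_i,v^{(k)}_j)$ is orthogonal to the non-zero vector

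$$\lim\frac{(\tau_i,\tau_j)}{\max(\tau_i,\tau_j)} .$$

All these pairs are therefore parallel. If there are non-inert basis vectors, let $v^{(l)}$ be the one with the largest pivot. Subtracting a multiple of it from each of the others leaves a vector with support $\{k,l\}$, which is inert. We obtain an echelon basis with at most one non-inert member.

*These coordinates separate points.* For this basis, let $\Phi=(\Phi_{v^{(k)}})_k$. Take distinct positive points $x,x'$ with $x'-x=\sum_k\alpha_kv^{(k)}$. Let $k_0$ be the first pivot with $\alpha_{k_0}\ne0$. Let $I_0$ be the set of $i$ for which $\rho_i=\lim g_i/g_{k_0}$ is finite and positive.

For a pivot $k\in I_0$, the function $\Phi_{v^{(k)}}$ involves only species in $I_0$. For $i\in I_0$, only pivots in $I_0$ contribute to $x_i'-x_i$. Hence

$$\sum_{\text{pivots }k\in I_0}\frac{\alpha_k}{\rho_k}\left[\Phi_{v^{(k)}}(x')-\Phi_{v^{(k)}}(x)\right]=\sum_{i\in I_0}\frac{(x_i'-x_i)(\ln x_i'-\ln x_i)}{\rho_i}>0,$$

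the inequality being strict because $x'_{k_0}-x_{k_0}=\alpha_{k_0}\neq0$. So $\Phi$ is injective on the positive part of $\gamma(0)+\mathcal N$.

If $m\le2$, at most one component of $\Phi$ varies along $\gamma$. Then $\Phi$ maps a simple closed curve continuously and injectively into a line, which is impossible. Hence $m\ge3$.
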